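\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\Per}{\mathcal P}
\DeclareMathOperator{\avg}{avg}

\title[Sharp bounds for the smoothness of the Gauss map]{Sharp lower bounds for the logarithmic and fractional smoothness of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, balls are the only minimizers of the $W^{s,p}$ Gagliardo seminorm of the normal vector among sets of finite measure and given perimeter. Our range of parameters includes $1\le p\le4$ at the logarithmic endpoint $s=0$, where the cases $p=1,2$ are due to Mas, and $2\le p\le\max\{4,3/(1-s)\}$ for every $0<s<1$. In particular, we obtain the sharp lower bound for the $L^2$ norm of the fractional second fundamental form. We also show that, for every $s$, balls are not minimizers if $p$ is too small or too large.
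\end{abstract}

\maketitle

\section{Introduction}

In the whole paper $d\ge2$ and $n:=d-1$. We call a set $\Omega\subset\R^d$ \emph{admissible} if it has finite perimeter and $0<|\Omega|<\infty$, and we identify sets that differ by a null set. Let $\sigma$ be the surface measure on the reduced boundary $\partial^*\Omega$ and $\nu$ the outer unit normal. For $0\le s<1$ and $p>0$ we compare
\[
\E_{s,p}(\Omega):=\iint\frac{|\nu(x)-\nu(y)|^p}{|x-y|^{n+sp}}\,d\sigma(x)\,d\sigma(y)
\qquad\text{and}\qquad \Per(\Omega):=\sigma(\partial^*\Omega).
\]
If $s>0$, then $\E_{s,p}$ is the $p$-th power of the $W^{s,p}$ seminorm of the Gauss map. If $s=0$, it measures a smoothness of logarithmic order.

Mas \cite[Theorem 1.1]{Mas} proved that balls are the only minimizers of $\E_{0,p}/\Per$ among bounded Lipschitz sets when $p=1$ or $p=2$. He deduced bounds for $s>0$, which are attained when $d\in\{2,3\}$ and $(1-s)p=d-1$. He asked for the sharp bounds for the other values of $p$ and $s$, with special interest in $p=2$ and $s>0$, and for an extension to sets of finite perimeter.

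We answer these questions in a range of exponents that does not shrink with the dimension. Set
\[
p_-(s):=\frac{1+7s}{1+3s},\qquad
p_+(s):=\text{the larger root of }\ (p-2)\big((1-s)p-3\big)=2,
\]
and abbreviate $q:=sp$ and $m:=(1-s)p$.

\begin{theorem}\label{main}
Let $0\le s<1$ and $p_-(s)\le p\le p_+(s)$. Then every admissible set $\Omega\subset\R^d$ satisfies
\begin{equation}\label{ineq}
\E_{s,p}(\Omega)\ge 2^{m-1}\,\mathrm B\big(\tfrac m2,\tfrac n2\big)\,|\Sp^{n-1}|\,|\Sp^n|^{q/n}\;\Per(\Omega)^{1-q/n},
\end{equation}
where $\mathrm B$ is the Beta function, and equality holds if and only if $\Omega$ is a ball. Moreover, there is $s_d>0$ such that $p_-(s)$ can be replaced by $1$ when $s\le s_d$.
\end{theorem}

\begin{remark}
We have $[p_-(0),p_+(0)]=[1,4]$, and $p_-(s)<2$ and $p_+(s)\ge\max\{4,3/(1-s)\}$ for all $s$. Hence the theorem covers
\[
s=0,\quad 1\le p\le4\qquad\text{and}\qquad 0<s<1,\quad 2\le p\le\max\Big\{4,\frac3{1-s}\Big\}.
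\]
For $s=0$ and $p=1,2$ the constant equals $|\Sp^{d-1}|$ and $4|\Sp^{d-2}|/(d-1)$, as in \cite{Mas}.
\end{remark}

The paper is organized as follows. In Section \ref{s:lines} we express the problem in terms of the sections of $\Omega$ by lines. In Section \ref{s:ex} we show that \eqref{ineq} is false for small and for large $p$, whatever $s$ is. For $s=0$ it fails if $p\ge2d+4$, and in the plane it fails for every $p<1$, so the endpoint $p_-(0)=1$ is optimal there. We do not determine the exact set of exponents for which \eqref{ineq} holds. Section \ref{s:app} contains applications and open problems, and Section \ref{s:proof} contains the proof of Theorem \ref{main}.

Our arguments belong to integral geometry. The change of variables from pairs of boundary points to lines is classical. It was used by Croke \cite{Cr} for the isoperimetric problem, and by Steinerberger \cite{St} and Bushling \cite{Bu} for double integrals involving $\nu$. Dohmen and von der Mosel \cite{DM} combined it with the Riesz rearrangement inequality to minimize tangent-point energies (see \cite{DD} for curves), and we adapt their argument when $m\ge3$. Fan, Li and Zhang \cite{FLZ} used it, with the bound $|A|\le N$ below, to prove that balls maximize the fractional perimeter at given perimeter in $\R^3$. Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang \cite{F} settled that problem in all dimensions. We use their pairing of the endpoints of a section and their estimate in a fixed direction (Lemma \ref{l:F}). The fractional perimeter corresponds to powers of chord lengths with exponent in $(0,1)$. We need all exponents in $(-2,1)$, and we reach them by a different way of averaging over directions.

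\section{The energy as an integral over lines}\label{s:lines}

For distinct $x,y\in\partial^*\Omega$ we write
\[
r:=|x-y|,\quad a:=\nu(x)\cdot\frac{x-y}r,\quad b:=\nu(y)\cdot\frac{y-x}r,\quad A:=\frac{a+b}2,\quad N:=\frac{|\nu(x)-\nu(y)|}2 .
\]
Double integrals are taken with respect to $\sigma\otimes\sigma$ unless we indicate otherwise. Since $2A$ is the component of $\nu(x)-\nu(y)$ along $x-y$, we have $|A|\le N\le1$ and
\[
\mathcal A_{s,p}(\Omega):=2^p\iint|A|^pr^{-n-q}\le\E_{s,p}(\Omega).
\]

Fix $\omega\in\Sp^n$. By Vol'pert's slicing theorem \cite[Theorem G]{CCF}, for a.e.\ $z\in\omega^\perp$ the section $\Omega_z:=\{t:z+t\omega\in\Omega\}$ is equivalent to $(t_1,t_2)\cup\dots\cup(t_{2k-1},t_{2k})$, with $k\ge0$ and $t_1<\dots<t_{2k}$. Moreover, the line meets $\partial^*\Omega$ exactly at the points $x_i:=z+t_i\omega$, and $a_i:=(-1)^i\nu(x_i)\cdot\omega>0$. At the pair $(x_i,x_j)$, $i<j$, we thus have $a=(-1)^{i+1}a_i$ and $b=(-1)^ja_j$. We set
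\[
u_{ij}:=\frac{|t_i-t_j|}2,\qquad u_i:=u_{i,i+1},\qquad A_i:=\frac{a_i+a_{i+1}}2,\qquad e_i:=\frac{A_i^p}{a_ia_{i+1}}\,u_i^{-q}.
\]
Let $\B^n$ be the unit ball of $\R^n$ and $c_n:=|\B^n||\Sp^n|$. For a function $f$ of the line put
\[
\langle f\rangle:=\frac1{c_n}\int_{\Sp^n}\int_{\omega^\perp}f\,dz\,d\omega .
\]
Finally, for $0<\rho<1$ and $\gamma>-2$, let $R(\rho):=\sqrt{1-\rho^2}$, $d\mu:=n\rho^{n-1}d\rho$, and
\[
M_\gamma:=\int_0^1R^\gamma\,d\mu=n\int_0^1t^{\gamma+1}(1-t^2)^{n/2-1}\,dt .
\]

\begin{lemma}\label{l:lines}
For nonnegative Borel functions $f$,
\begin{align}
\int_{\omega^\perp}\sum_if(x_i)\,dz&=\int f\,|\nu\cdot\omega|\,d\sigma,\label{one}\\
c_n\Big\langle\sum_{i<j}f(x_i,x_j)\Big\rangle&=\iint f(x,y)\,|ab|\,r^{-n},\label{two}\\
\Big\langle\frac12\sum_if(a_i)\Big\rangle&=\frac{\Per(\Omega)}{|\Sp^n|}\int_0^1f(R)\,d\mu.\label{marg}
\end{align}
\end{lemma}

\begin{proof}
The first identity is the area formula for the projection onto $\omega^\perp$. For fixed $x$, the map $y\mapsto(y-x)/r$ has tangential Jacobian $|b|r^{-n}$, so
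\[
\int f(x,y)|ab|r^{-n}d\sigma(y)=\int_{\Sp^n}|\nu(x)\cdot\omega|\sum_{y\in\partial^*\Omega\cap(x+(0,\infty)\omega)}f(x,y)\,d\omega .
\]
Integrating in $x$ and using \eqref{one} gives \eqref{two}. By \eqref{one} and Fubini's theorem, the left side of \eqref{marg} is $\Per(\Omega)$ times a quantity independent of $\Omega$. We compute it on $\B^d$, where $a_1=a_2=u_1=R(|z|)$.
\end{proof}

Keeping only consecutive points in \eqref{two}, we get
\begin{equation}\label{reduce}
\mathcal A_{s,p}(\Omega)\ge2^mc_n\Big\langle\sum_{i=1}^{2k-1}e_i\Big\rangle,
\qquad\text{while}\qquad
\E_{s,p}(\B^d)=\mathcal A_{s,p}(\B^d)=2^mc_nM_{m-2}.
\end{equation}
As $M_{m-2}=\frac n2\mathrm B(\frac m2,\frac n2)$, balls give equality in \eqref{ineq} for all $s$ and $p$. The converse will come from the next lemma.

\begin{lemma}\label{l:rigid}
If $\Omega$ is admissible and $|A|=N$ for a.e.\ $(x,y)$, then $\Omega$ is a ball.
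\end{lemma}

\begin{proof}
Call $x$ and $y$ related if $\nu(x)-\nu(y)$ is a multiple of $x-y$. By hypothesis, a.e.\ pair is related. If three noncollinear points are pairwise related, adding the three relations shows that the three multiples coincide.

The measure $\sigma$ has no atoms. It is not carried by a line, since then $\chi_\Omega$ would be locally constant off that line. Hence there are three noncollinear, pairwise related points, each of them related to a.e.\ $y$. Every $y$ is noncollinear with two of them, so $\nu(y)=\beta y+y_0$ a.e., for some $\beta\in\R$ and $y_0\in\R^d$. Since $\int\nu\,d\sigma=0$, we have $\beta\ne0$. Thus $\sigma$ is carried by the sphere $\{|\beta y+y_0|=1\}$, and $\chi_\Omega$ is constant on each side of it.
\end{proof}

\section{On the restrictions on the exponent $p$}\label{s:ex}

This section, which is not needed for the proof of Theorem \ref{main}, shows that balls cannot be minimizers for all $p>0$.

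\begin{proposition}\label{p:ex}
In each of the following cases, some convex body violates \eqref{ineq}:
\begin{itemize}
\item[$(i)$] $0\le s<1$ and $p$ is small enough;
\item[$(ii)$] $s=0$, $d=2$ and $0<p<1$;
\item[$(iii)$] $s=0$ and $p\ge2d+4$, or $s=0$, $d=2$ and $p>(17+\sqrt{193})/4\approx7.72$;
\item[$(iv)$] $0<s<1$ and $p$ is large enough.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ For a cube, only pairs of points on different faces contribute, so $\E_{s,p}$ stays bounded as $p\downarrow0$. The constant in \eqref{ineq} tends to infinity.

In the other cases we use the body $\Omega_\varepsilon$ with support function $1+\varepsilon f$, where $f\in C^\infty(\Sp^n)$ and $\varepsilon$ is small. Its boundary point with normal $\xi$ is $\xi+\varepsilon V(\xi)$, where $V:=f\xi+\nabla f$. Write two normals as $\xi_\pm=c\,\mathbf e_1\pm\varsigma\,\mathbf e_2$, where $(\mathbf e_i)$ is an orthonormal frame, $c=\cos\theta$, $\varsigma=\sin\theta$ and $0<\theta<\pi/2$. Up to a constant, $d\xi_+d\xi_-$ is $(c\varsigma)^{n-1}d\theta$ times the invariant measure on frames. With $W:=V(\xi_+)-V(\xi_-)=O(\varsigma)$, we have $x-y=2\varsigma\mathbf e_2+\varepsilon W$ and
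\[
N=\varsigma,\qquad N^2-A^2=\frac{\varepsilon^2\varsigma^2(|W|^2-W_2^2)}{r^2},\qquad\frac{a-b}2=\frac{\varepsilon cW_1}r .
\]

Let $s=0$. By convexity and Lemma \ref{l:lines}, the left side of \eqref{ineq} minus the right side equals
\[
2^p\iint\Big(N^p-\tfrac12ab\,(a^{p-2}+b^{p-2})\Big)r^{-n}.
\]
If $t:=(a-b)/(a+b)$, the subtracted term is $A^p\big(1-\frac12(p-1)(4-p)t^2+O(t^4)\big)$. Since $t=O(\varepsilon)$ and $r=2\varsigma(1+O(\varepsilon))$ uniformly, the difference is a positive multiple of $\varepsilon^2\mathcal Q(f)+O(\varepsilon^3)$, where
\[
\mathcal Q(f):=\int_0^{\pi/2}\varsigma^{p-3}c^{n-1}\Big\{\big(p-(p-2)^2c^2\big)\frac{\overline{W_1^2}}{\varsigma^2}+p\sum_{i\ge3}\overline{W_i^2}\Big\}\,d\theta
\]
and the bar denotes the mean over frames. It suffices to find $f$ with $\mathcal Q(f)<0$.

$(ii)$ For $f(e^{i\phi})=\cos j\phi$ and $\xi_\pm=e^{i(\phi\pm\theta)}$ we find $W_1=2\sin j\phi\,(j\varsigma\cos j\theta-c\sin j\theta)$. So $\mathcal Q(f)$ has the sign of
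\[
\int_0^{\pi/2}\varsigma^{p-3}\big(p-(p-2)^2c^2\big)\Big(\cos j\theta-\frac{\cot\theta\,\sin j\theta}j\Big)^2d\theta .
\]
The square is at most $4$, and it is at least $\frac12$ when $\frac{3\pi}4\le j\theta\le\pi$. The weight in front of it is bounded away from $\theta=0$, and is asymptotic to $(p-1)(4-p)\theta^{p-3}$ as $\theta\downarrow0$. For $p<1$ the integral therefore tends to $-\infty$ as $j\to\infty$.

$(iii)$ Take $f(\xi)=T(\xi,\xi,\xi)$, with $T\neq0$ a symmetric traceless tensor. Then $V=3T(\xi,\xi,\cdot)-2f\xi$, and
\begin{equation}\label{W}
W_1=4c\varsigma^3(3T_{112}-T_{222}),\quad W_2=4c^3\varsigma(3T_{122}-T_{111}),\quad W_i=12c\varsigma\,T_{12i}\ \ (i\ge3).
\end{equation}
The numbers $3T_{112}-T_{222}$ and $T_{12i}$ are the scalar products of $T$ with symmetric traceless tensors of squared norms $4$ and $\frac16$. By Schur's orthogonality relations, $\overline{W_1^2}=64c^2\varsigma^6$ and $\overline{W_i^2}=24c^2\varsigma^2$, up to a common positive factor. Evaluating the Beta integrals, we see that $\mathcal Q(f)$ has the sign of
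\[
3(n-1)(p+n+2)(p+n+4)+8p(p+n+4)-8(n+2)(p-2)^2 .
\]
This is a concave quadratic function of $p$. It is positive at $p=2$ and equals $-5n^3-9n^2-2n-16$ at $p=2d+4$. For $n=1$ it is $-8(2p^2-17p+12)$. This proves $(iii)$.

$(iv)$ Keep the same $f$. By \eqref{W} we can fix $\varepsilon>0$ so small that $r\ge2\varsigma+\varepsilon W_2\ge2\varsigma e^{-(1-s)c^3/4}$. The area element is $J=\det(I+\varepsilon H)$, where $H:=\nabla^2f+fI$ is odd and not identically zero. Hence
\[
\frac{\E_{s,p}(\Omega_\varepsilon)}{\E_{s,p}(\B^d)}\le\frac{\int_0^1\overline{J(\xi_+)J(\xi_-)}\;e^{(n+q)(1-s)c^3/4}(1-c^2)^{m/2-1}c^{n-1}\,dc}{\int_0^1(1-c^2)^{m/2-1}c^{n-1}\,dc}.
\]
Substitute $c=t/\sqrt p$ and let $p\to\infty$. Since $q(1-s)\le m$, dominated convergence applies, and the right side tends to the mean of $J(\xi)J(-\xi)=\det(I-\varepsilon^2H^2)$, which is less than $1$. On the other hand, $\Omega_\varepsilon$ has constant width $2$, so $\Per(\Omega_\varepsilon)\le|\Sp^n|$ by the inequality between area and mean width \cite[Chapter 7]{Sch}. For $q>n$ the right side of \eqref{ineq} is thus at least $\E_{s,p}(\B^d)$.
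\end{proof}

\section{Applications to nonlocal curvature energies}\label{s:app}

For $0<\alpha<1$, the function
\[
c_\alpha^2(x):=\int\frac{|\nu(x)-\nu(y)|^2}{|x-y|^{d+\alpha}}\,d\sigma(y)
\]
plays the role of the squared second fundamental form in the second variation of the $\alpha$-perimeter \cite{FFMMM}. The case $p=2$, $s=(1+\alpha)/2$ of Theorem \ref{main} gives the bound asked for in \cite[Section 4]{Mas}.

\begin{corollary}
For $0<\alpha<1$ and every admissible $\Omega$,
\[
\int c_\alpha^2\,d\sigma\ge2^{-\alpha}\,\mathrm B\big(\tfrac{1-\alpha}2,\tfrac n2\big)\,|\Sp^{n-1}|\,|\Sp^n|^{\frac{1+\alpha}n}\,\Per(\Omega)^{1-\frac{1+\alpha}n},
\]
with equality if and only if $\Omega$ is a ball.
\end{corollary}

In low dimensions the case $s=0$ yields further exponents. We combine H\"older's inequality, as in \cite{Mas}, with Bj\"orck's theorem, as in \cite{FLZ}.

\begin{corollary}
The conclusion of Theorem \ref{main} also holds if $0<s<1$ and $n\le m\le\min\{4,n+2\}$. In particular, $p_+(s)$ can be replaced by $4/(1-s)$ if $d\in\{3,4\}$, and $p_-(s)$ by $1/(1-s)$ if $d=2$.
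\end{corollary}

\begin{proof}
Assume $\Per(\Omega)=|\Sp^n|$. By H\"older's inequality,
\[
\E_{0,m}(\Omega)^{n+q}\le\E_{s,p}(\Omega)^n\Big(\iint|\nu(x)-\nu(y)|^{m-n}\Big)^q,
\]
with equality for $\B^d$. For $0\le\beta\le2$, the uniform measure maximizes the energy with kernel $|\xi-\zeta|^\beta$ among measures of given mass on $\Sp^n$ \cite{Bj}. So the last factor is largest for $\B^d$. Now apply Theorem \ref{main} to $\E_{0,m}$.
\end{proof}

\begin{remark}
For $p\ge2$ we will prove \eqref{ineq} with $\mathcal A_{s,p}$ in place of $\E_{s,p}$. Since $|A|^p\le\frac12(|a|^p+|b|^p)$, balls also minimize the generalized tangent-point energy $\iint|a|^pr^{-n-q}$ at given perimeter whenever $p\ge2$ and $0<m\le3$. This complements the range $3\le m\le d+3$ of \cite[Theorem 1.2]{DM}.
\end{remark}

Two questions remain open. The first is whether $p_-(s)$ can be replaced by $1$ for all $s<1$. The second is to find the exponent above which balls stop being minimizers. For $s=0$ it lies between $4$ and $2d+4$.

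\section{Proof of Theorem \ref{main}}\label{s:proof}

By scaling we assume from now on that $\Per(\Omega)=|\Sp^n|$. The isoperimetric inequality then gives $|\Omega|\le|\B^d|$. In view of \eqref{reduce}, the natural goal is
\begin{equation}\label{goal}
\Big\langle\sum_ie_i\Big\rangle\ge M_{m-2}.
\end{equation}
It implies \eqref{ineq}. It also shows that equality in \eqref{ineq} forces $\mathcal A_{s,p}=\E_{s,p}<\infty$, so that $\Omega$ is a ball by Lemma \ref{l:rigid}. We will prove \eqref{goal} when $s=0$ or $p\ge2$. The case $s>0$, $p<2$ requires an additional integration by parts.

For $s=0$, \eqref{goal} involves only angles, whose distribution is known by \eqref{marg}. For $s>0$ we must also show that chords are on average not longer than in the ball. As a section may have several components, we follow \cite[Definition 2.4]{F}. For $t\ge0$ let $K_t$ be the minimum of $\sum\min\{u_{ij},t\}$ over all partitions of $\{1,\dots,2k\}$ into pairs $\{i,j\}$. A shortest family of a given number of disjoint pairs consists of consecutive points. Therefore
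\begin{equation}\label{Kt}
K_t=\min_{\mathcal M}\Big\{\sum_{i\in\mathcal M}u_i+(k-\#\mathcal M)\,t\Big\},
\end{equation}
where $\mathcal M\subset\{1,\dots,2k-1\}$ contains no two consecutive integers. This is a concave, piecewise affine function of $t$, whose integer slopes decrease from $k$ to $0$. Hence there are $\lambda_1\ge\dots\ge\lambda_k>0$ with
\[
K_t=\sum_{l=1}^k\min\{\lambda_l,t\},\qquad\sum_l\lambda_l=\tfrac12|\Omega_z| .
\]
For a convex set, $\lambda_1$ is half the length of the chord. The main technical result is the following.

\begin{proposition}\label{key}
Let $-2<\gamma<1$, and let $F(u):=-u^\gamma/\gamma$ if $\gamma\ne0$ and $F(u):=-\ln u$ if $\gamma=0$. Then
\[
\Big\langle\sum_lF(\lambda_l)\Big\rangle\ge\int_0^1F(R)\,d\mu .
\]
\end{proposition}

The left side is well defined in $(-\infty,\infty]$, because $F(u)\ge-C(1+u)$.

\subsection{The sharp inequality for chord lengths}

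We write $\avg$ for the mean over $\omega\in\Sp^n$. For each $\omega$ set
\[
v(t):=\frac1{|\B^n|}\int_{\omega^\perp}\#\{l:\lambda_l>t\}\,dz,\qquad h(\omega):=v(0)=\frac1{2|\B^n|}\int|\nu\cdot\omega|\,d\sigma .
\]
The function $v$ is nonincreasing and right continuous. Also $h>0$ because $|\Omega|>0$, and $\avg h=1$ by \eqref{marg}. If $n=1$, we read $v^{1-1/n}$ as $\chi_{\{v>0\}}$.

\begin{lemma}[\cite{F}]\label{l:F}
For all $\omega\in\Sp^n$, $t>0$ and $c\ge0$,
\[
n\int_0^tv(\tau)^{1-1/n}\,d\tau+c\,v(t)\le\frac1{2|\B^n|}\int\max\Big\{\sqrt{1-(\nu\cdot\omega)^2},\,c|\nu\cdot\omega|\Big\}\,d\sigma .
\]
\end{lemma}

\begin{proof}
For bounded polyhedral sets with no face parallel to $\omega$, this is \cite[Proposition 2.6]{F}. In general, take such sets $\Omega_i$ with $|\Omega_i\triangle\Omega|\to0$ and $\Per(\Omega_i)\to\Per(\Omega)$; see \cite[Chapter 13]{Mag}, and apply small rotations. The right sides converge by Reshetnyak's theorem \cite[Theorem 2.39]{AFP}. By \cite[Lemma 2.5]{F}, the values of $K_t$ for two sections differ by at most half the measure of their symmetric difference. Hence $\int_0^tv_i\to\int_0^tv$ for all $t$. Since $v_i(t)\ge\varepsilon^{-1}\int_t^{t+\varepsilon}v_i$, it follows that $\liminf v_i\ge v$ everywhere, and Fatou's lemma concludes the proof.
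\end{proof}

We will integrate Lemma \ref{l:F} against polynomial weights. This produces, for integers $j\ge0$, the quantities
\begin{gather*}
I_j:=\int_0^1(1-t^2)^{j+n/2}dt,\qquad
\phi_j(\alpha):=(1-\alpha^2)^{j+1}+(2j+1)\,\alpha\Big(\int_0^\alpha(1-t^2)^jdt-I_j\Big),\\
\Gamma_j(\omega):=\frac1{2|\B^n|}\int\phi_j(|\nu\cdot\omega|)\,d\sigma .
\end{gather*}
The point of the proof is that $\Gamma_j$ and $h$ are never positively correlated.

\begin{lemma}\label{l:cov}
We have $\avg\Gamma_j=nI_j$ and $\avg\big((h-1)\Gamma_j\big)\le0$.
\end{lemma}

\begin{proof}
Let $Q_l(\alpha):={}_2F_1(-l,l+\frac{n-1}2;\frac12;\alpha^2)$ be the zonal polynomial of degree $2l$ on $\Sp^n$ with $Q_l(0)=1$. Put $\hat f(l):=\int_0^1fQ_l\,(1-\alpha^2)^{n/2-1}d\alpha$. By the Funk--Hecke formula \cite{Gr}, every spherical harmonic $Y$ of degree $2l$ satisfies
\[
\int_{\Sp^n}\Gamma_jY\,d\omega=\frac{n\,\hat\phi_j(l)}{Q_l(1)}\int Y(\nu)\,d\sigma .
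\]
The same holds for $h$, with $\iota(\alpha):=\alpha$ in place of $\phi_j$. Both $h$ and $\Gamma_j$ are even and continuous. By Parseval's identity it suffices to prove that $\hat\phi_j(0)=I_j$ and that $\hat\iota(l)<0<\hat\phi_j(l)$ for $l\ge1$.

Let $Lf:=(1-\alpha^2)f''+n(f-\alpha f')$. Then $LQ_l=-\Lambda_lQ_l$, where $\Lambda_l:=(2l-1)(2l+n)$. Integrating by parts twice on $(0,1)$, we get for every polynomial $f$
\begin{equation}\label{ibp}
\Lambda_l\hat f(l)=-f'(0)-\widehat{Lf}(l).
\end{equation}
As $L\iota=0$, this gives $\hat\iota(l)=-1/\Lambda_l$, which is negative for $l\ge1$.

Next, $\phi_j-\alpha\phi_j'=(1-\alpha^2)^j$. Differentiating, we find $\phi_j''=2j(1-\alpha^2)^{j-1}$, and so $L\phi_j=(n+2j)(1-\alpha^2)^j$. We integrate $Q_l$ term by term and use the Chu--Vandermonde identity:
\[
\widehat{L\phi_j}(l)=(n+2j+1)I_j\;{}_2F_1\big(-l,l+\tfrac{n-1}2;j+\tfrac{n+1}2;1\big)
=(n+2j+1)I_j\prod_{i=0}^{l-1}\frac{2j-2i}{n+2j+1+2i}.
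\]
Since $\phi_j'(0)=-(2j+1)I_j$, the case $l=0$ of \eqref{ibp} gives $\hat\phi_j(0)=I_j$. For $l\ge1$ the product vanishes if $l>j$, and is at most its first factor otherwise. Hence $\widehat{L\phi_j}(l)\le2jI_j$ and $\Lambda_l\hat\phi_j(l)\ge I_j>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\omega$. Let $\varrho:=(v/h)^{1/n}$ and $U(\rho):=|\{t>0:\varrho(t)>\rho\}|$ for $0<\rho<1$. Then $\mu(\{U>t\})=v(t)/h$, so
\begin{equation}\label{equi}
\frac1{|\B^n|}\int_{\omega^\perp}\sum_lF(\lambda_l)\,dz=h\int_0^1F(U)\,d\mu,\qquad
\int_0^1U\rho^{2j}\,d\mu=\frac n{n+2j}\int_0^\infty\varrho^{n+2j}\,dt .
\end{equation}
In Lemma \ref{l:F} take $c=\rho/R(\rho)$ and let $t\uparrow U(\rho)$. With $\alpha=|\nu\cdot\omega|$ we obtain
\[
nh^{1-1/n}\int_{\{\varrho>\rho\}}\varrho^{n-1}dt\le\frac1{2|\B^n|}\int\Big(\max\Big\{R(\alpha),\frac{\rho\,\alpha}{R(\rho)}\Big\}-\frac{\rho^{n+1}\alpha}{R(\rho)}\Big)d\sigma .
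\]
The maximum equals $R(\alpha)$ exactly when $\rho\le R(\alpha)$. Multiplying by $(2j+1)\rho^{2j}$ and integrating over $0<\rho<1$ therefore gives
\[
nh^{1-1/n}\int_0^\infty\varrho^{n+2j}\,dt\le\Gamma_j .
\]
In particular $\Gamma_j\ge0$. Since $h^{1/n}\le1+(h-1)/n$, Lemma \ref{l:cov} and \eqref{equi} yield
\begin{equation}\label{mom}
\avg\Big(h\int_0^1U\rho^{2j}d\mu\Big)\le\frac{\avg(h^{1/n}\Gamma_j)}{n+2j}\le\frac{nI_j}{n+2j}=\int_0^1R\,\rho^{2j}d\mu .
\end{equation}

As $\gamma<1$, the function $R^{\gamma-1}$ is a power series in $\rho^2$ with positive coefficients. Summing \eqref{mom}, we get $\avg\big(h\int UR^{\gamma-1}d\mu\big)\le M_\gamma<\infty$. By convexity, $F(U)\ge F(R)-R^{\gamma-1}(U-R)$. We insert this in \eqref{equi} and average, recalling that $\avg h=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} when $s=0$ or $p\ge2$}

We need two inequalities between means.

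\begin{lemma}\label{l:means}
Let $\alpha,\beta>0$ and $G:=\big(\frac{\alpha+\beta}2\big)^p/(\alpha\beta)$.
\begin{itemize}
\item[$(i)$] If $1\le\gamma\le p-2$ and $(p-2)(\gamma-1)\le2$, then $G^{\gamma/(p-2)}\ge\frac12(\alpha^\gamma+\beta^\gamma)$.
\item[$(ii)$] If $1\le p\le4$, then $G\ge\frac12(\alpha^{p-2}+\beta^{p-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity let $\alpha=1+t$ and $\beta=1-t$, so that $G=(1-t^2)^{-1}$. In $(i)$ we have $\gamma\le2$ and $\frac\gamma{p-2}\ge\frac{\gamma(\gamma-1)}2$. For $1\le\gamma\le2$ and $j\ge1$,
\[
\binom\gamma{2j}=\gamma(\gamma-1)\frac{(2-\gamma)\cdots(2j-1-\gamma)}{(2j)!}\le\frac{\gamma(\gamma-1)}{2j}.
\]
Hence $\frac12(\alpha^\gamma+\beta^\gamma)\le1+\frac{\gamma(\gamma-1)}2\ln G\le G^{\gamma/(p-2)}$. Taking $\gamma=p-2$ proves $(ii)$ for $3\le p\le4$. By concavity, the right side of $(ii)$ is at most $1$ if $2\le p\le3$, and at most $\big(\frac1{2\alpha}+\frac1{2\beta}\big)^{2-p}=G^{2-p}\le G$ if $1\le p\le2$.
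\end{proof}

We now prove \eqref{goal}. Let $\gamma:=m-2$, so that $\gamma+q=p-2$.

\smallskip\noindent\emph{Case 1: $s=0$ and $1\le p\le4$.} By Lemma \ref{l:means}$(ii)$, $\sum_{i\text{ odd}}e_i\ge\frac12\sum_ia_i^{p-2}$. Then \eqref{goal} follows from \eqref{marg}.

\smallskip\noindent\emph{Case 2: $s>0$, $\gamma\ge1$ and $p\le p_+(s)$.} Here $(p-2)(\gamma-1)\le2$. Young's inequality and Lemma \ref{l:means}$(i)$ give
\[
\frac\gamma{p-2}\,e_i+\frac q{p-2}\,u_i^\gamma\ge(e_iu_i^q)^{\gamma/(p-2)}\ge\frac{a_i^\gamma+a_{i+1}^\gamma}2 .
\]
We sum over odd $i$ and use \eqref{marg}. It remains to check that $\langle\sum_{i\text{ odd}}u_i^\gamma\rangle\le M_\gamma$. For $\gamma=1$ this is $|\Omega|\le|\B^d|$. For $\gamma>1$,
\[
\sum_{i\text{ odd}}(2u_i)^\gamma\le\frac{\gamma(\gamma-1)}2\int_{\Omega_z}\!\int_{\Omega_z}|t-t'|^{\gamma-2}\,dt\,dt',
\]
with equality for the ball. The integral of the right side over all lines is a constant multiple of $\int_\Omega\int_\Omega|x-y|^{\gamma-1-d}dx\,dy$. By the Riesz rearrangement inequality and $|\Omega|\le|\B^d|$, this is at most its value for $\B^d$.

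\smallskip\noindent\emph{Case 3: $s>0$, $\gamma<1$ and $p\ge2$.} Let $F$ be as in Proposition \ref{key}. By that proposition and \eqref{marg}, it suffices to prove on each line that
\begin{equation}\label{line}
\sum_ie_i\ge\frac12\sum_ia_i^\gamma+q\Big(\sum_lF(\lambda_l)-\frac12\sum_iF(a_i)\Big).
\end{equation}
By continuity in $p$, with $q$ fixed, we may assume $p>2$. Let $\vartheta:=((p-2)/q)^{1/\gamma}$, or $\vartheta:=e^{1/q}$ if $\gamma=0$. Then $qF(\vartheta u)=qF(u)-u^\gamma$ for all $u>0$. The function $u\mapsto A_i^{p-2}u^{-q}-qF(u)$ is smallest at $u=A_i$, where it equals $-qF(\vartheta A_i)$. Hence
\begin{equation}\label{young}
q\big[F(u_i)-F(\vartheta A_i)\big]_+\le A_i^{p-2}u_i^{-q}\le e_i .
\end{equation}

Given $t>0$, let $\mathcal M$ be optimal in \eqref{Kt}. Then $\sum_l(t-\lambda_l)_+=kt-K_t=\sum_{i\in\mathcal M}(t-u_i)$. The pairs $\{i,i+1\}$ with $i\in\mathcal M$ are disjoint, and $u\mapsto(t-\vartheta u)_+$ is convex. Therefore
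\[
\sum_l(t-\lambda_l)_+-\frac12\sum_i(t-\vartheta a_i)_+\le\sum_{i=1}^{2k-1}\big[(t-u_i)_+-(t-\vartheta A_i)_+\big]_+ .
\]
We integrate against $F''(t)\,dt$. Since $F'(\infty)=0$,
\[
\int_0^\infty\big[(t-u)_+-(t-u')_+\big]F''(t)\,dt=F(u)-F(u'),
\]
and the bracket does not change sign. We obtain
\[
\sum_lF(\lambda_l)-\frac12\sum_iF(\vartheta a_i)\le\sum_i\big[F(u_i)-F(\vartheta A_i)\big]_+ .
\]
Together with \eqref{young}, this is \eqref{line}.\qed

\subsection{Proof of Theorem \ref{main} when $s>0$ and $p<2$}

We will show that
\begin{equation}\label{goal2}
\E_{s,p}(\B^d)\le\tfrac12\big(\mathcal A_{s,p}(\Omega)+\E_{s,p}(\Omega)\big)
\end{equation}
for $1<p<2$, provided that either $p\ge p_-(s)$ or $q\le q_d$, where $q_d>0$ depends only on $d$. As $|A|\le N\le1$, we can then let $p\downarrow1$ with $q\le q_d$ fixed. With Lemma \ref{l:rigid}, this gives the remaining cases of the theorem, with $s_d=q_d/2$. We may assume $\E_{s,p}(\Omega)<\infty$, so that $\langle\sum_ie_i\rangle<\infty$.

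\smallskip\noindent\emph{Step 1: two signed energies.} Let $S_i:=\sum_{j\ne i}(-1)^{i+j+1}u_{ij}^{-q}\ge0$. We claim that
\begin{equation}\label{signed}
\mathcal S_\kappa:=\Big\langle\frac12\sum_ia_i^\kappa S_i\Big\rangle\ge M_{\kappa-q}\qquad\text{for }\kappa=0\text{ and }\kappa=n+q .
\end{equation}
Squaring and integrating $\chi_{\Omega_z}-\chi_{\Omega_z+2t}=\sum_i(-1)^{i+1}\chi_{(t_i,t_i+2t)}$, we find
\[
\sum_{i<j}(-1)^{i+j+1}(t-u_{ij})_+=kt-\tfrac12|\Omega_z\setminus(\Omega_z+2t)|\ge kt-K_t=\sum_l(t-\lambda_l)_+ .
\]
The inequality $|\Omega_z\setminus(\Omega_z+2t)|\le2K_t$ used here is part of \cite[Lemma 2.5]{F}. Integration against $q(q+1)t^{-q-2}dt$ gives $\frac12\sum_iS_i\ge\sum_l\lambda_l^{-q}$. Proposition \ref{key} with $\gamma=-q$ now proves the case $\kappa=0$.

For $\kappa=n+q$, let $H_x:=\{y:(y-x)\cdot\nu(x)<0\}$, and note that $a$ and $r$ make sense for all $y\in\R^d\setminus\{x\}$. We have $S_i=q2^q\int_\R\chi_{\Omega\triangle H_{x_i}}(x_i+\tau\omega)|\tau|^{-1-q}d\tau$. By \eqref{one} and polar coordinates, $\mathcal S_{n+q}$ is a constant multiple of
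\[
\int\!\int_{\Omega\triangle H_x}(|a|/r)^{d+q}\,dy\,d\sigma(x).
\]
The set $B_x:=\{y:a/r>\frac12\}\subset H_x$ is a ball of radius $1$, and $|\Omega|\le|B_x|$. So the inner integral is at least the integral over $H_x\setminus B_x$, which is its value for the unit ball. This proves \eqref{signed}.

\smallskip\noindent\emph{Step 2: an integration by parts.} Fix $\kappa\in\{0,n+q\}$ and put $C_\kappa:=M_{m-2}/M_{\kappa-q}$. Let $g$ be the even function given for $0\le\alpha<1$ by
\begin{equation}\label{g}
g(\alpha):=\frac{\alpha^q}{(1-\alpha^2)^{n/2}}\int_0^\alpha\big(t^{m-1}-C_\kappa t^{\kappa+1-q}\big)(1-t^2)^{n/2-1}dt .
\end{equation}
The integral vanishes at $\alpha=1$, so $g$ is smooth up to $\pm1$. Moreover,
\begin{equation}\label{g0}
g(\alpha)=|\alpha|^pg_1(\alpha^2)-|\alpha|^{\kappa+2}g_2(\alpha^2),
\end{equation}
with $g_1,g_2$ positive and smooth on $[0,1)$. Thus $g\in C^1([-1,1])$, and it solves
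\begin{equation}\label{ode}
(1-\alpha^2)(\alpha g'-qg)-n\alpha^2g=|\alpha|^p-C_\kappa|\alpha|^{\kappa+2}.
\end{equation}
Set $\eta(\alpha):=qg(\alpha)/\alpha$ and $\ell(\alpha):=(1-\alpha^2)g'-n\alpha g$. Both are odd and $O(|\alpha|^{p-1})$. Define
\[
D:=2(N^2-ab)=2(N^2-A^2)+\tfrac12(a-b)^2,\qquad\Psi(x,y):=|a|^{p-2}ab+\eta(a)(b-a+aD).
\]
We claim that
\begin{equation}\label{limit}
\lim_{\delta\downarrow0}2^p\iint_{r>\delta}\Psi\,r^{-n-q}=2^mc_nC_\kappa\mathcal S_\kappa\ge\E_{s,p}(\B^d).
\end{equation}
The inequality is \eqref{signed}, so we only have to compute the limit.

Fix $x$ and write $\omega=(y-x)/r$. Let $\psi\in C^1$ vanish near $0$, with $\psi$ and $r\psi'$ bounded. The spherical gradient of $a$ is $\tau:=-\nu(x)-a\omega$, and the spherical divergence of $g(a)\tau$ is $\ell(a)$. Hence the bounded continuous field
\[
X(y):=r^{-n}\big(\psi(r)\ell(a)\,\omega-r\psi'(r)g(a)\,\tau\big)
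\]
has zero distributional divergence, and $\int X\cdot\nu\,d\sigma=0$. Here $\tau\cdot\nu(y)=-(1-ab-D)$. By dominated convergence we may take $\psi=(r^{-q}-\delta^{-q})\chi_{\{r>\delta\}}$ and $r\psi'=-qr^{-q}\chi_{\{r>\delta\}}$. By \eqref{ode},
\[
b\,\ell(a)-qg(a)(1-ab-D)=\Psi-C_\kappa|a|^\kappa ab .
\]
Integrating in $x$, we arrive at
\begin{equation}\label{trunc}
\iint_{r>\delta}\Psi\,r^{-n-q}=C_\kappa\iint_{r>\delta}|a|^\kappa ab\,r^{-n-q}+\delta^{-q}\iint_{r>\delta}\ell(a)\,b\,r^{-n}.
\end{equation}

We symmetrize the two integrals on the right and apply \eqref{two}. The first becomes $2^{-q}c_n\langle\frac12\sum_ia_i^\kappa S_i^\delta\rangle$, where $S_i^\delta$ is the sum $S_i$ restricted to $2u_{ij}>\delta$. The terms on each side of $i$ alternate and decrease, so $\sum_i|S_i^\delta|\le2\sum_iu_i^{-q}\le2\sum_ie_i$. By dominated convergence the first integral tends to $2^{-q}c_n\mathcal S_\kappa$. The second integral is
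\[
c_n\Big\langle\frac12\sum_i\frac{\ell(a_i)}{a_i}\Big(1-\sum_{j\ne i,\ 2u_{ij}\le\delta}(-1)^{i+j+1}\Big)\Big\rangle,
\]
because $\sum_{j\ne i}(-1)^{i+j+1}=1$. By \eqref{marg}, the term $1$ contributes $nc_n\big[(1-\alpha^2)^{n/2}g\big]_0^1=0$. The inner sum is, in absolute value, at most the number of $j\in\{i-1,i+1\}$ with $2u_{ij}\le\delta$. By Lemma \ref{l:means}$(ii)$, the last term of \eqref{trunc} is therefore bounded by a constant times $\langle\sum_{2u_i\le\delta}e_i\rangle$, which tends to $0$. This proves \eqref{limit}.

\smallskip\noindent\emph{Step 3: reduction to a pointwise bound.} Put
\[
\Theta:=(a-b)\big(|a|^{p-2}a-|b|^{p-2}b\big)\ge(p-1)(a-b)^2,\qquad\Delta:=N^p-|A|^p\ge\tfrac p2(N^2-A^2).
\]
We have $\frac A2(|a|^{p-2}a+|b|^{p-2}b)\le|A|^p$. This follows from the concavity of $t^{p-1}$ if $ab\ge0$, and from its subadditivity if $ab<0$. Therefore
\[
\tfrac12\big(\Psi(x,y)+\Psi(y,x)\big)\le|A|^p-\tfrac14\Theta+Z,
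\]
where
\[
Z:=-\tfrac12(a-b)\big(\eta(a)-\eta(b)\big)+\tfrac q2\big(g(a)+g(b)\big)D .
\]
So \eqref{goal2} follows from \eqref{limit} once we know that
\begin{equation}\label{Z}
Z\le\tfrac14\Theta+\tfrac12\Delta .
\end{equation}

\smallskip\noindent\emph{Step 4: proof of \eqref{Z} for $p\ge p_-(s)$.} Take $\kappa=0$ and let $\varepsilon:=q(2-p)/m$. The hypothesis on $p$ says that $\varepsilon\le(p-1)/4$. We claim that
\begin{equation}\label{bounds}
qg\le\varepsilon\qquad\text{and}\qquad\eta'(\alpha)\ge-\varepsilon|\alpha|^{p-2}.
\end{equation}
Granting this, we get
\[
Z\le\frac{\varepsilon\,\Theta}{2(p-1)}+\varepsilon D\le\frac{\varepsilon\,\Theta}{p-1}+2\varepsilon(N^2-A^2),
\]
and \eqref{Z} follows because $2\varepsilon\le p/4$.

To prove \eqref{bounds}, write $|\alpha|^{p-2}=\sum_jw_j(1-\alpha^2)^j$, where $w_0=1$ and $2jw_j=(2j-p)w_{j-1}$. Consider the recursion
\begin{equation}\label{rec}
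(2j+n-q)\,y_{j-1}=(2j+n)\,y_j+w_j\qquad(j\ge1).
\end{equation}
The numbers $\bar y_j:=\frac{2j+2-p}{2j+1}\frac{w_j}m$ satisfy $\bar y_{j-1}=\frac{2j}{2j-1}\frac{w_j}m\ge\frac{w_j}m\ge\bar y_j$. They also satisfy \eqref{rec} with ``$\ge$''. Indeed, for $n=1$ this amounts to $\frac{2j}{2j-1}(2j+1-q)\ge2j+2-q$, which holds since $q<2$, and larger $n$ follow from $\bar y_{j-1}\ge\bar y_j$. Solving \eqref{rec} downwards from $y_J=0$ and letting $J\to\infty$, we obtain by monotonicity a solution with $0\le y_j\le\bar y_j$.

By \eqref{rec}, the function $\tilde g(\alpha):=\alpha^2\sum_jy_j(1-\alpha^2)^j$ solves \eqref{ode} with $1+ny_0$ in place of $C_0$. It is $O(|\alpha|^p)$, so it is given by \eqref{g} with that constant. It is bounded near $\alpha=1$, so $1+ny_0=C_0$ and $\tilde g=g$. Now $y_j\le\bar y_0=(2-p)/m$ gives $qg\le\varepsilon$, and $y_j\le w_j/m$ gives
\[
\eta'(\alpha)\ge-\frac{2q}m\,\alpha^2\sum_jjw_j(1-\alpha^2)^{j-1}=-\varepsilon|\alpha|^{p-2}.
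\]

\smallskip\noindent\emph{Step 5: proof of \eqref{Z} for small $q$.} Take $\kappa=n+q$, with $q\le\frac12$. We use \eqref{g0} for $|\alpha|\le\frac12$, and \eqref{g} with $\int_0^\alpha=-\int_\alpha^1$ otherwise. This gives $L_d\ge1$, depending only on $d$, with $|g(\alpha)|\le L_d|\alpha|$ and $\eta'(\alpha)\ge-qL_d|\alpha|$. Hence
\[
Z\le qL_d\big\{(|a|+|b|)(a-b)^2+2(N^2-A^2)\big\}.
\]
If $ab\le0$, then $(|a|+|b|)(a-b)^2\le2\Theta$. If $ab>0$, then $|a|+|b|=2|A|\le2N^p+2(p-1)$ by Young's inequality. Since $\nu(x)+\nu(y)$ is orthogonal to $\nu(x)-\nu(y)$, Bessel's inequality gives
\[
\tfrac14(a-b)^2\le1-A^2/N^2\le2\Delta/N^p .
\]
In both cases $(|a|+|b|)(a-b)^2\le2\Theta+16\Delta$. Thus $Z\le qL_d(2\Theta+20\Delta)$, and \eqref{Z} holds for $q\le q_d:=1/(40L_d)$. The proof of Theorem \ref{main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford Univ. Press, 2000.

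\bibitem{Bj} G. Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. 3 (1956), 255--269.

\bibitem{Bu} R. E. G. Bushling, \emph{A singular integral identity for surface measure}, arXiv:2304.04930.

\bibitem{CCF} M. Chleb\'ik, A. Cianchi, N. Fusco, \emph{The perimeter inequality under Steiner symmetrization: cases of equality}, Ann. of Math. 162 (2005), 525--555.

\bibitem{Cr} C. B. Croke, \emph{A sharp four dimensional isoperimetric inequality}, Comment. Math. Helv. 59 (1984), 187--192.

\bibitem{DM} A. Dohmen, H. von der Mosel, \emph{Round hyperspheres uniquely minimize most tangent-point energies}, arXiv:2611.22920.

\bibitem{DD} E. D\"ohrer, A. Dohmen, \emph{A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies}, arXiv:2604.02042.

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Balls maximize fractional perimeter at fixed perimeter in $\R^3$}, arXiv:2612.14454.

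\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

\bibitem{F} R. L. Frank, P. Ivanisvili, X. Lin, D. Yang, S. Yang, W. Yuan, Y. Zhang, \emph{A sharp fractional perimeter inequality and a comparison of isoperimetric deficits}, arXiv:2612.22544.

\bibitem{Gr} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge Univ. Press, 1996.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

\bibitem{Mas} A. Mas, \emph{Sharp Poincar\'e inequalities for the logarithmic smoothness of the Gauss map on hypersurfaces}, arXiv:1805.03557.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge Univ. Press, 2014.

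\bibitem{St} S. Steinerberger, \emph{An inequality characterizing convex domains}, arXiv:2209.14153.

\end{thebibliography}
\end{document}
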